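\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\F}{\mathbb F}
\newcommand{\distH}{d_{\mathrm H}}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\ASens}{ASens}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\viol}{viol}

\title{Elementary Proofs of the Stability Dichotomies for Boolean Constraint Satisfaction Problems}
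\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Yoshida (2026) proved two dichotomies for the \emph{average sensitivity} of algorithms on satisfiable Boolean constraint satisfaction problems with $n$ variables. Exact solutions can be found with average sensitivity $O(1)$ if the constraint language has finite duality, and require $\Omega(n)$ otherwise. A $(1-\eps)$-approximation can be found with average sensitivity $O(\eps^{-1}\log n)$ if the language has bounded width, and otherwise requires $\Omega(n)$ for some fixed $\eps>0$.

We give short proofs of both dichotomies. There are two main simplifications:
\begin{itemize}
\item the lower bound for approximation uses a random sparse matrix in place of locally testable codes, and needs no sensitivity-preserving reduction between languages;
\item the algorithm for $2$-SAT uses a random order of the literals in place of exponentially shifted distances, and shares its sensitivity analysis with the Horn case.
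\end{itemize}
The first dichotomy is proved from the definitions. For the second, the only structural results we quote are Post's classification and the standard list of Boolean languages of bounded width.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Schaefer's theorem~\cite{Sch78}, many properties of constraint satisfaction problems (CSPs) have been classified in terms of the \emph{constraint language}, the set $\Gamma$ of relations that an instance may use. A recent addition to these properties is \emph{stability}. Following Varma and Yoshida~\cite{VY23}, one measures it by \emph{average sensitivity}: how far an algorithm's output moves when a random constraint is removed from its input.

Wang and Yoshida~\cite{WY26} determined which Boolean languages admit stable exact algorithms and which admit stable approximation algorithms. Their answers are easy to state, but the proof for approximation uses substantial machinery. Its lower bound starts from locally testable codes (LTCs) of constant rate, distance and query complexity~\cite{DELLM22}, whose existence was a long-standing open problem. It then passes through a sensitivity theorem for such codes~\cite{YZ26}, a re-encoding by four-variable equations, and a randomized reduction between languages. Its upper bound adapts exponential-shift clustering~\cite{MPX13} to implication graphs. This leads to the following question.

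\begin{center}
\emph{Do the stability dichotomies have short, elementary proofs?}
\end{center}

\subsection{Our Results}

We give such proofs for both theorems of~\cite{WY26}. Below, $\Gamma$ is a finite Boolean language, inputs are satisfiable, and $n\ge2$ counts the variables.

\begin{theorem}[Stable solvability, informal]
If $\Gamma$ has finite duality, then $\CSP(\Gamma)$ can be solved with average sensitivity $O_\Gamma(1)$. If not, solving it requires average sensitivity $\Omega_\Gamma(n)$.
\end{theorem}

\begin{theorem}[Stable approximability, informal]
If $\Gamma$ has bounded width, then for each $\eps\in(0,1]$ one can $(1-\eps)$-approximate $\CSP(\Gamma)$ with average sensitivity $O_\Gamma(\eps^{-1}\log n)$. If not, then for some $\eps_\Gamma>0$ a $(1-\eps_\Gamma)$-approximation requires average sensitivity $\Omega_\Gamma(n)$.
\end{theorem}

Theorems~\ref{thm:solve} and~\ref{thm:approx} are the precise versions. The latter is slightly stronger than its counterpart in~\cite{WY26}. Its upper bound is $4r\eps^{-1}\ln(2n)$, which depends on $\Gamma$ only through the maximum arity $r$. Its lower bound holds for all large $n$, rather than for an unbounded set of $n$.

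\begin{remark}[Computational complexity]
As in~\cite{WY26}, the lower bounds apply to algorithms of unlimited running time, while the algorithms take polynomially many steps if uniform reals can be sampled and compared at unit cost.
\end{remark}

\subsection{Technical Overview}

We describe the arguments and indicate which of their ingredients come from earlier work.

\subsubsection{Stable Solvability}
The algorithm is that of~\cite{WY26}. The lower bound also follows their plan, which is to take a minimally unsatisfiable part of a layered instance due to Larose, Loten and Tardif~\cite{LLT07}. We shorten it in two places. First, we phrase the condition under which the algorithm works so that its failure directly supplies constraints that propagate values from one layer to the next. Second, we compare solutions by splicing them at a layer, so incidence graphs and their diameters are not needed. The relational description of finite duality, which is quoted in~\cite{WY26}, comes out of the proof.

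\subsubsection{Stable Approximability: Upper Bound}
For $2$-SAT, order the literals at random, and give each variable the value implied by the first feasible literal that determines it. This is always an exact solution. To make it stable, we read implications from a random subinstance $S$ and feasibility from a larger one $T$. When just one of $S$ and $T$ grows, the literals competing for a variable form nested sets, so the winner changes $O(\log n)$ times in expectation. One lemma converts such a count into an average-sensitivity bound, and it covers Horn formulas as well.

Random cutoffs, the two nested subinstances, feasible literals and the harmonic-sum count all appear in~\cite{WY26}. What is new is that distances and shifts can be discarded. The estimates for cut probabilities and path lengths then disappear, and $S$ and $T$ are handled by the same argument.

\subsubsection{Stable Approximability: Lower Bound}
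As in~\cite{YZ26,WY26}, we write a message on free coordinates of a linear code and compare instances whose messages differ in one bit. Those papers use local testability to round an approximate solution to a nearby codeword. Our observation is that \emph{the rounded word need not be a codeword}. It is enough that rounding moves each word only a little and sends nearby words to the same place. For a random sparse parity-check matrix, a union bound shows that the words violating few checks fall into small, separated clusters. We round to an arbitrary representative of the cluster.

The reduction in~\cite{WY26} is needed because a message bit, once translated into $\Gamma$, occupies several constraints, while average sensitivity concerns single deletions. We instead store each bit in a twelve-variable \emph{switch}, supplied by the lower bound for solvability, whose two states differ by exchanging one $\Gamma$-constraint. Only the parity checks are translated into $\Gamma$, and they are the same for all messages.

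\subsection{Related Work}

\subsubsection{Sensitivity Lower Bounds}
Fleming and Yoshida~\cite{FY24} obtained polynomial lower bounds for approximation algorithms from PCPs, and Yoshida and Zhang~\cite{YZ26} obtained linear ones from LTCs. The LTC approach gives explicit instances, whereas ours come from the probabilistic method. We know of no earlier proof of the dichotomies other than~\cite{WY26}.

\subsubsection{Clustering of Approximate Codewords}
Random sparse parity checks go back to Gallager~\cite{Gal62}. The step from a gap in distances to an equivalence relation on approximate codewords is taken from the proof of the NLTS theorem by Anshu, Breuckmann and Nirkhe~\cite{ABN23}, where clustering also serves as a substitute for local testability. Similar gaps obstruct stable algorithms in the theory of the overlap gap property~\cite{Gam21}.

\subsubsection{Propagation and Random Orders}
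Solving $2$-SAT by propagating feasible literals is due to Even, Itai and Shamir~\cite{EIS76}. The fact that the first element of a growing, randomly ordered set rarely changes is classical. It underlies, for example, Cohen's least-element lists~\cite{Coh97}.

\section{Preliminaries and Notation}

\subsection{Boolean Constraint Satisfaction Problems}

We use the conventions of~\cite{WY26}. A \emph{language} $\Gamma$ is a finite nonempty set of nonempty Boolean relations of positive arity, and $r$ is its maximum arity. An instance $\cI=(V,\cC)$ of $\CSP(\Gamma)$ has a finite set $V$ of variables and a finite multiset $\cC$ of constraints $R(v_1,\dots,v_m)$ with $R\in\Gamma$. The variables of a constraint may repeat, and different members of $\cC$ count as distinct constraints. The instance $\cI-c$ has the same variables and omits the constraint $c$. We write $\Sol(\cI)$ for the set of solutions and $\viol_\cI(x)$ for the number of constraints that $x\in\bits^V$ violates.

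A randomized algorithm $\cA$ maps instances to assignments. It \emph{solves} $\CSP(\Gamma)$ if $\cA(\cI)\in\Sol(\cI)$ almost surely for each satisfiable $\cI$. It \emph{$(1-\eps)$-approximates} $\CSP(\Gamma)$ if $\E[\viol_\cI(\cA(\cI))]\le\eps|\cC|$ for each satisfiable $\cI$.

Hamming weight is denoted by $|x|$, unnormalized Hamming distance by $\distH$, and the $i$th unit vector by $e_i$.

\subsection{Boolean Relation Classes and Polymorphisms}

A language is \emph{$\alpha$-valid} if each of its relations contains $(\alpha,\dots,\alpha)$. It is \emph{Horn}, \emph{dual-Horn} or \emph{bijunctive} if each relation is defined by a CNF whose clauses have, respectively, at most one positive literal, at most one negative literal, or at most two literals. A \emph{polymorphism} of $\Gamma$ is a Boolean function that, applied coordinatewise to tuples of any $R\in\Gamma$, returns a tuple of $R$.

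The language has \emph{finite duality} if, for some $d$, every unsatisfiable instance has a set of at most $d$ variables such that the constraints lying inside that set are already unsatisfiable. It has \emph{bounded width} if a local consistency algorithm with fixed parameters decides $\CSP(\Gamma)$. We use bounded width only through the first of the following two standard results.

\begin{proposition}[Boolean bounded width~\cite{FV98,BK14}]\label{prop:width}
The Boolean languages of bounded width are exactly the $0$-valid, $1$-valid, Horn, dual-Horn and bijunctive ones.
\end{proposition}

\begin{proposition}[Post's classification~\cite{Pos41,Sch78}; see~\cite{BCRV04}]\label{prop:post}
These five classes consist of the languages having as a polymorphism, respectively, the constant $0$, the constant $1$, $\wedge$, $\vee$, and ternary majority. If $\Gamma$ lies in none of them, then all its polymorphisms are affine functions over $\F_2$.
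\end{proposition}

\subsection{Average Sensitivity}

Fix an algorithm $\cA$. For instances $\cI,\cJ$ on the same variables, let $W(\cI,\cJ)$ be the $1$-Wasserstein distance between the two output distributions, that is, the minimum of $\E[\distH(X,Y)]$ over couplings $(X,Y)$ of $\cA(\cI)$ and $\cA(\cJ)$. The \emph{average sensitivity} of $\cA$ on $\cI=(V,\cC)$ is
\[
\ASens(\cA,\cI)=\frac1{|\cC|}\sum_{c\in\cC}W(\cI,\cI-c),
\]
or $0$ if $\cC$ is empty. Both lower bounds end with the following averaging step, which is implicit in~\cite{WY26}.

\begin{lemma}[Exchanging one constraint]\label{lem:swap}
Let $G$ be a finite $d$-regular graph with $d\ge1$. To each vertex $s$ attach an instance $\cI_s$ with at most $M$ constraints, all on the same variables. Suppose that $\cI_s$ has distinct constraints $c_{st}$, one for each neighbor $t$ of $s$, and that $\cI_s-c_{st}=\cI_t-c_{ts}$ for every edge. Then, with $st$ a uniformly random edge,
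\[
\max_s\ASens(\cA,\cI_s)\ge\frac d{2M}\,\E_{st}\bigl[W(\cI_s,\cI_t)\bigr].
\]
\end{lemma}

\begin{proof}
Put $\Delta_{st}=W(\cI_s,\cI_s-c_{st})$, and orient the random edge at random. The mean of $\ASens(\cA,\cI_s)$ over $s$ is at least $(d/M)\E[\Delta_{st}]$. The triangle inequality gives $W(\cI_s,\cI_t)\le \Delta_{st}+\Delta_{ts}$, and the two terms on the right have the same expectation.
\end{proof}

\section{Dichotomy for Stable Solvability}

\begin{theorem}[Dichotomy for stable solvability]\label{thm:solve}
Each language $\Gamma$ satisfies exactly one of the following.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item $\Gamma$ has finite duality, and some deterministic algorithm solves $\CSP(\Gamma)$ with average sensitivity at most $r$ on all satisfiable instances.
\item $\Gamma$ lacks finite duality, and for each $n\ge12$, every randomized algorithm solving $\CSP(\Gamma)$ has average sensitivity $\Omega_\Gamma(n)$ on some satisfiable instance with $n$ variables.
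\end{enumerate}
\end{theorem}

\begin{definition}[Easy languages]
Let $\alpha\in\bits$. Position $i$ of a relation $R$ is \emph{$\alpha$-pinned} if $a_i=\alpha$ for all $a\in R$. The language $\Gamma$ is \emph{$\alpha$-loose} if $a\oplus e_i\in R$ whenever $a\in R\in\Gamma$, $a_i=\alpha$, and position $i$ of $R$ is not $\alpha$-pinned. It is \emph{easy} if it is $\alpha$-valid or $\alpha$-loose for some $\alpha$.
\end{definition}

We prove that easy languages satisfy (i) and all other languages satisfy (ii).

\subsection{Proof of the Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:solve}\textup{(i)} for easy $\Gamma$]
If $\Gamma$ is $\alpha$-valid, output the constant assignment $\alpha$. No instance is unsatisfiable, so finite duality holds trivially.

Let $\Gamma$ be $\alpha$-loose. Call a variable \emph{pinned} in $\cI$ if it occupies an $\alpha$-pinned position of some constraint. Output the assignment $x^*(\cI)$ that is $\alpha$ on pinned variables and $1-\alpha$ elsewhere. Suppose that $\cI$ has a solution $y$. In each constraint, the tuple given by $x^*(\cI)$ arises from the tuple given by $y$ by flipping some entries $\alpha$ at positions that are not $\alpha$-pinned. These flips, made one at a time, stay inside the relation. Hence $x^*(\cI)$ is a solution. Deleting a constraint affects only its own variables, so the average sensitivity is at most $r$.

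If $\cI$ is unsatisfiable, then $x^*(\cI)$ violates some constraint $c$. Form $\cI'$ by keeping $c$ and, for each pinned variable of $c$, one constraint that pins it. Then $x^*(\cI')$ still violates $c$, so $\cI'$ is unsatisfiable by the previous paragraph. Its constraints involve at most $r(r+1)$ variables, which proves finite duality.
\end{proof}

\subsection{Proof of the Lower Bound}

\begin{definition}[Layered instance]\label{def:layers}
For $N\ge2$, take the layers of variables
\[
L_t=\{(t,\alpha,\beta):\alpha,\beta\in\bits\}\qquad(0\le t\le N),
\]
and the two assignments $\pi_1(t,\alpha,\beta)=\alpha$ and $\pi_2(t,\alpha,\beta)=\beta$. The constraint multiset is the disjoint union of the following groups:
\begin{itemize}
\item $\cC_0$, all $\Gamma$-constraints on $L_0$ satisfied by $\pi_1$;
\item $\cC_t$ for $1\le t\le N$, all $\Gamma$-constraints on $L_{t-1}\cup L_t$ satisfied by both $\pi_1$ and $\pi_2$;
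\item $\cC_{N+1}$, all $\Gamma$-constraints on $L_N$ satisfied by $\pi_2$.
\end{itemize}
Each group has at most $\kappa=8^r|\Gamma|$ constraints.
\end{definition}

\begin{lemma}\label{lem:unsat}
If $\Gamma$ is not easy, then the layered instance is unsatisfiable.
\end{lemma}

\begin{proof}
Suppose that $z$ is a solution. Take any $u_0,u_1\in L_0$ with $\pi_1(u_0)=0$ and $\pi_1(u_1)=1$. The group $\cC_0$ contains $R(u_{a_1},\dots,u_{a_m})$ for all $a\in R\in\Gamma$, so $\alpha\mapsto z(u_\alpha)$ is a polymorphism. It is not constant, since $\Gamma$ is neither $0$-valid nor $1$-valid. Thus $z(u_0)\ne z(u_1)$ for all such pairs, and $z$ equals $\pi_1$ or $\neg\pi_1$ on $L_0$. In the second case negation is a polymorphism, and we replace $z$ by the solution $\neg z$. The same reasoning with $\cC_{N+1}$ shows that $z$ equals $\pi_2$ or $\neg\pi_2$ on $L_N$.

We obtain a contradiction by showing that $z=\pi_1$ on every layer. Assume this on $L_{t-1}$, and fix $\alpha,\beta\in\bits$. As $\Gamma$ is not $\alpha$-loose, there are $a\in R\in\Gamma$ and a position $i$, not $\alpha$-pinned, with $a_i=\alpha$ and $a\oplus e_i\notin R$. Position $i$ takes both values in $R$, so we can choose $b\in R$ with $b_i=\beta$. Consider the $R$-constraint whose $i$th variable is $(t,\alpha,\beta)$ and whose $j$th variable is $(t-1,a_j,b_j)$ for $j\ne i$. It lies in $\cC_t$, because $\pi_1$ and $\pi_2$ give it the tuples $a$ and $b$. The tuple given by $z$ agrees with $a$ outside position $i$ and cannot be $a\oplus e_i$. Therefore $z(t,\alpha,\beta)=\alpha$.
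\end{proof}

\begin{lemma}[Distant solutions]\label{lem:chain}
Suppose that $\Gamma$ is not easy, and let $N\ge2$. There is an unsatisfiable instance $\cF$ with $4(N+1)$ variables and at most $\kappa(N+2)$ constraints, among them distinct constraints $c_t\in\cC_t$ for $1\le t\le N$, such that each $\cF-c_t$ is satisfiable and
\[
\distH(x,y)\ge|s-t|\qquad\text{for all }x\in\Sol(\cF-c_s),\ y\in\Sol(\cF-c_t).
\]
\end{lemma}

\begin{proof}
Let $\cF$ consist of all variables of the layered instance and an inclusion-minimal unsatisfiable collection of its constraints. For $1\le t\le N$, using $\pi_1$ on the layers before $L_t$ and $\pi_2$ on the others satisfies every group except possibly $\cC_t$. So $\cF$ contains some $c_t\in\cC_t$, and $\cF-c_t$ is satisfiable by minimality.

Let $s\le j<t$, and suppose that $x$ and $y$ agree on $L_j$. Use $y$ on $L_0,\dots,L_j$ and $x$ on $L_j,\dots,L_N$. The constraints of $\cF$ in $\cC_0,\dots,\cC_j$ do not include $c_t$, so $y$ satisfies them. The others do not include $c_s$, so $x$ satisfies them. The spliced assignment thus solves $\cF$, which is impossible. Hence $x$ and $y$ differ on each of $L_s,\dots,L_{t-1}$.
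\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solve}\textup{(ii)} for $\Gamma$ not easy]
An unsatisfiable subinstance of $\cF$ contains every $c_t$. Since $c_1,c_3,c_5,\dots$ share no variables, it involves at least $N/2$ variables. As $N$ is arbitrary, finite duality fails.

Given $n\ge12$, take $N=\lfloor n/4\rfloor-1$ and pad $\cF$ to $n$ variables with isolated ones. Put $\cI_s=\cF-c_s$, so that $\cI_s-c_t=\cI_t-c_s$. For an algorithm solving $\CSP(\Gamma)$, Lemma~\ref{lem:chain} gives $W(\cI_s,\cI_t)\ge|s-t|$. The mean of $|s-t|$ over distinct $s,t\in\{1,\dots,N\}$ is $(N+1)/3$. Lemma~\ref{lem:swap}, applied to the complete graph, yields
\[
\max_s\ASens(\cA,\cI_s)\ge\frac{N-1}{2\kappa(N+2)}\cdot\frac{N+1}3=\Omega_\Gamma(n).\qedhere
\]
\end{proof}

\section{Dichotomy for Stable Approximability}

\begin{theorem}[Dichotomy for stable approximability]\label{thm:approx}
Each language $\Gamma$ satisfies exactly one of the following.
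\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item $\Gamma$ has bounded width, and for each $\eps\in(0,1]$ some randomized algorithm $(1-\eps)$-approximates $\CSP(\Gamma)$ with average sensitivity at most $4r\eps^{-1}\ln(2n)$ on all satisfiable instances with $n\ge2$ variables.
\item $\Gamma$ lacks bounded width, and there is $\eps_\Gamma\in(0,1]$ such that, for each sufficiently large $n$, every randomized algorithm that $(1-\eps_\Gamma)$-approximates $\CSP(\Gamma)$ has average sensitivity $\Omega_\Gamma(n)$ on some satisfiable instance with $n$ variables.
\end{enumerate}
\end{theorem}

\subsection{Proof of the Upper Bound}

Fix a set $V$ of $n$ variables, and identify an instance on $V$ with its multiset of constraints.

\subsubsection{From Recourse to Average Sensitivity}

\begin{definition}[Rules and recourse]
A \emph{rule} is a random map $f$ that sends each pair of satisfiable instances $S\subseteq T$ to a solution $f(S,T)$ of $S$. A \emph{chain} is a finite sequence of such pairs in which one of $S,T$ stays fixed and the other grows. The rule has \emph{recourse} $K$ if, along every fixed chain, each coordinate $f(S,T)_v$ changes at most $K$ times in expectation, and does not change at all if $v$ occurs in no constraint of the chain.
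\end{definition}

\begin{definition}[Algorithm associated with a rule]\label{def:alg}
Let $P=[1-\eps,1-\eps/2]$ and $Q=(1-\eps/2,1]$. On a satisfiable input $\cI=(V,\cC)$:
\begin{enumerate}[label=(\arabic*),leftmargin=2.2em]
\item Independently sample the map $f$, uniform cutoffs $p\in P$ and $q\in Q$, and a uniform time $\tau_c\in[0,1]$ for each $c\in\cC$.
\item Output $f(\cC_{\le p},\cC_{\le q})$, where $\cC_{\le t}=\{c\in\cC:\tau_c\le t\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:recourse}
If the rule has recourse $K$, then this algorithm is a $(1-\eps)$-approximation with average sensitivity at most $4rK/\eps$.
\end{lemma}

\begin{proof}
The output satisfies $\cC_{\le p}$, which omits any given constraint with probability at most $\eps$. This gives the approximation guarantee.

Fix $c\in\cC$, let $S_t=\cC_{\le t}\setminus\{c\}$, and run the algorithm on $\cI$ and $\cI-c$ with shared randomness. Consider the three assignments
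\[
f(S_p,S_q),\qquad f(S_p,S_q+c),\qquad f(S_p+c,S_q+c).
\]
The output on $\cI-c$ is the first, and the output on $\cI$ is one of the three. Let $Y_c(p,q)$ be the Hamming distance between the first two, and $X_c(p,q)$ the distance between the last two. The random functions $X_c$ and $Y_c$ do not involve $\tau_c$. Moreover, $\tau_c$ falls in each of $P$ and $Q$ with probability $\eps/2$, and is then uniform there. Hence
\begin{align*}
W(\cI,\cI-c)&\le\E[X_c(p,q)+Y_c(p,q)]\\
&=\frac2\eps\,\E\bigl[\mathbf 1_{\tau_c\in P}\,X_c(\tau_c,q)+\mathbf 1_{\tau_c\in Q}\,Y_c(p,\tau_c)\bigr].
\end{align*}

The times are almost surely distinct. If $\tau_c\in P$, then $X_c(\tau_c,q)$ is the number of coordinates of $f(\cC_{\le t},\cC_{\le q})$ that change at time $t=\tau_c$. If $\tau_c\in Q$, then $Y_c(p,\tau_c)$ is the corresponding number for $f(\cC_{\le p},\cC_{\le t})$. Summing over $c$ therefore counts the coordinate changes along two chains, both independent of $f$. At most $r|\cC|$ variables occur in constraints, so each chain contributes at most $Kr|\cC|$ in expectation. Thus $\sum_cW(\cI,\cI-c)\le4rK|\cC|/\eps$.
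\end{proof}

\subsubsection{A Rule for Bijunctive Languages}

\begin{definition}[First-candidate rule]\label{def:rule}
Given satisfiable $S\subseteq T$, call a literal $\lambda$ a \emph{candidate} for the variable $v$ if
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item some solution of $T$ makes $\lambda$ true, and
\item all solutions of $S$ that make $\lambda$ true give $v$ the same value.
\end{enumerate}
This value is the \emph{vote} of $\lambda$ on $v$. Choose one uniformly random order of the $2n$ literals, and let $f(S,T)_v$ be the vote of the first candidate for $v$.
\end{definition}

Votes are well defined because solutions of $T$ also solve $S$. A candidate always exists, since at least one of the literals $v,\neg v$ is a candidate for $v$. For bijunctive $\Gamma$, conditions (a) and (b) are checked by calls to $2$-SAT.

\begin{lemma}\label{lem:2sat}
If $\Gamma$ is bijunctive, then $f$ is a rule with recourse $\ln(2n)$.
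\end{lemma}

\begin{proof}
Write $S$ as a $2$-CNF, repeating the literal in each unit clause. Suppose that $f(S,T)$ violates a clause $\ell\vee\ell'$ on the variables $v,v'$, and let $\lambda,\lambda'$ be the first candidates for $v,v'$. Every solution of $S$ that makes $\lambda$ true makes $\ell$ false, and hence makes $\ell'$ true. So $\lambda$ is also a candidate for $v'$, and its vote makes $\ell'$ true. By symmetry, $\lambda'$ is a candidate for $v$. Neither of $\lambda,\lambda'$ can then precede the other, so $\lambda=\lambda'$. But now $f(S,T)$ makes $\ell'$ true, a contradiction. Thus $f(S,T)$ solves $S$.

Fix a variable $v$ and a chain. If $S$ grows, candidates for $v$ are only gained. If $T$ grows, they are only lost. In both cases a literal keeps its vote while it remains a candidate, so $f(S,T)_v$ changes only when the first candidate does. For nonempty sets of literals $B\subseteq B'$, the first elements differ with probability
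\[
\frac{|B'|-|B|}{|B'|}\le\ln|B'|-\ln|B|.
\]
These bounds telescope along the chain to at most $\ln(2n)$. Finally, if $v$ occurs in no constraint, then its candidates are always exactly $v$ and $\neg v$, and its value never changes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}\textup{(i)}]
We go through the cases of Proposition~\ref{prop:width}. For an $\alpha$-valid language, output the constant $\alpha$. For a Horn language, the solutions of $S$ are closed under $\wedge$, so we can let $f(S,T)$ be the least one. It can only increase as $S$ grows, and it is $0$ on isolated variables. This rule has recourse $1\le\ln(2n)$. For a dual-Horn language use the greatest solution, and for a bijunctive language use Lemma~\ref{lem:2sat}. In these three cases Lemma~\ref{lem:recourse} finishes the proof.
\end{proof}

\subsection{Proof of the Lower Bound}

From now on, $\Gamma$ lacks bounded width.

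\subsubsection{Two Gadgets}

The first gadget stores a bit, and the second performs a parity check.

\begin{lemma}[Switch]\label{lem:switch}
There are satisfiable $\Gamma$-instances $\cJ_0,\cJ_1$ on the same $12$ variables that have no common solution, and that become equal when one suitable constraint is deleted from each.
\end{lemma}

\begin{proof}
A $0$-loose language has the polymorphism $\vee$, since $a\vee b$ arises from $a$ by flipping zeros at positions where $b$ is $1$. Dually, a $1$-loose language has the polymorphism $\wedge$. By Propositions~\ref{prop:width} and~\ref{prop:post}, $\Gamma$ is therefore not easy. Apply Lemma~\ref{lem:chain} with $N=2$, and take $\cJ_0=\cF-c_1$ and $\cJ_1=\cF-c_2$.
\end{proof}

\begin{lemma}[Parity gadget]\label{lem:parity}
There is a $\Gamma$-instance $\cG$ with $500$ distinct \emph{terminal} variables such that an assignment to the terminals extends to a solution if and only if it has even weight.
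\end{lemma}

\begin{proof}
We use the standard indicator construction~\cite{JCG97}. Let $E$ be the set of even-weight vectors in $\bits^{500}$. The variables of $\cG$ are the points of $\bits^E$, so an assignment is a function $g:\bits^E\to\bits$. The statement that $g$ is a polymorphism is a finite conjunction of $\Gamma$-constraints, and these are the constraints of $\cG$. The $j$th terminal is the point $(a_j)_{a\in E}$. The terminals are distinct, since any two positions differ in some even-weight vector.

For $a\in E$, the projection onto coordinate $a$ is a polymorphism, and it assigns the vector $a$ to the terminals. Conversely, every polymorphism is affine by Proposition~\ref{prop:post}. It therefore assigns to the terminals a sum of vectors of $E$, possibly plus the all-one vector. Such a sum has even weight.
\end{proof}

\subsubsection{Rounding Approximate Codewords}

The next lemma takes the place of locally testable codes. We have not optimized its constants.

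\begin{lemma}[Rounding]\label{lem:round}
For every integer $k\ge1$ there is a matrix $H\in\F_2^{12k\times24k}$, each row of which is a sum of $500$ unit vectors (with repetition allowed), with the following property. On the set $Z=\{x\in\F_2^{24k}:|Hx|\le k\}$ there is a map $\rho:Z\to Z$ such that, for all $x,x'\in Z$,
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item $\distH(x,\rho(x))<k/20$;
\item if $\rho(x)\ne\rho(x')$, then $\distH(x,x')\ge k/20$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all the unit vectors independently and uniformly. Fix $y\in\F_2^{24k}$ with $k/20\le|y|\le k/10$. The entries of $Hy$ are independent, and each equals $1$ with probability
\[
\frac12\Bigl(1-\Bigl(1-\frac{|y|}{12k}\Bigr)^{500}\Bigr)\ge\frac12\bigl(1-\mathrm e^{-500/240}\bigr)>\frac5{12}.
\]
So $\E|Hy|\ge5k$, and Hoeffding's inequality gives $\Pr[|Hy|\le2k]\le\exp(-2(3k)^2/(12k))=\mathrm e^{-3k/2}$. By the estimate $\sum_{j\le d}\binom mj\le(\mathrm em/d)^d$, there are at most $(240\mathrm e)^{k/10}<\mathrm e^k$ such vectors $y$. Hence some $H$ satisfies
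\begin{equation}\label{eq:gap}
|Hy|>2k\qquad\text{whenever }k/20\le|y|\le k/10.
\end{equation}

For $x,x'\in Z$, write $x\sim x'$ if $\distH(x,x')<k/20$. If $x\sim x'\sim x''$, then $y=x\oplus x''$ has $|y|<k/10$ and $|Hy|\le2k$, so \eqref{eq:gap} forces $x\sim x''$. Thus $\sim$ is an equivalence relation. Choose a representative of each class, and let $\rho(x)$ be the representative of the class of $x$.
\end{proof}

\subsubsection{Construction of the Hard Instances}

Take $H$ and $\rho$ from Lemma~\ref{lem:round}. Since $\dim\ker H\ge12k$, there are $12k$ coordinates on which the vectors of $\ker H$ realize every bit pattern. Divide these coordinates into blocks $B_1,\dots,B_k$ of size $12$.

\begin{definition}[Hard instances]
For $\sigma\in\bits^k$, the instance $\cI_\sigma$ has $24k$ \emph{main} variables, one for each column of $H$, and consists of:
\begin{itemize}
\item for each row $e_{j_1}+\dots+e_{j_{500}}$ of $H$, a copy of $\cG$ whose terminals are replaced by the main variables $j_1,\dots,j_{500}$ and whose other variables are private to that row;
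\item for each $1\le i\le k$, a copy of $\cJ_{\sigma_i}$ on the block $B_i$.
\end{itemize}
\end{definition}

Every $\cI_\sigma$ is satisfiable: solve the switch on each block, extend these values to a vector of $\ker H$, and then extend to the copies of $\cG$. All the $\cI_\sigma$ have the same variables. Each has at most $Dk$ variables and at most $Dk$ constraints, for an integer $D$ depending only on $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:approx}\textup{(ii)}]
Set $\eps_\Gamma=1/(5D)$, and let $\cA$ be a $(1-\eps_\Gamma)$-approximation algorithm. Given $n\ge D$, take $k=\lfloor n/D\rfloor$ and pad the instances $\cI_\sigma$ to $n$ variables with isolated ones.

Let $z$ be an assignment, and let $x$ be its restriction to the main variables. Say that $z$ \emph{decodes} $(\sigma,i)$ if $x\in Z$ and the restriction of $\rho(x)$ to $B_i$ solves $\cJ_{\sigma_i}$. We claim that
\begin{equation}\label{eq:decode}
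\#\{i: z\text{ does not decode }(\sigma,i)\}\le\viol_{\cI_\sigma}(z)+k/20.
\end{equation}
This is trivial if $\viol_{\cI_\sigma}(z)>k$. Otherwise $x\in Z$, because each nonzero entry of $Hx$ forces a violation in its own copy of $\cG$. A block that is not decoded then contains either a violated switch constraint or a coordinate where $x$ and $\rho(x)$ differ. Lemma~\ref{lem:round}(i) gives \eqref{eq:decode}.

Let $\delta(\sigma,i)$ be the probability that $\cA(\cI_\sigma)$ does not decode $(\sigma,i)$. Taking expectations in \eqref{eq:decode}, we find for every $\sigma$ that
\begin{equation}\label{eq:quarter}
\frac1k\sum_{i=1}^k\delta(\sigma,i)\le\eps_\Gamma D+\frac1{20}=\frac14.
\end{equation}

Now let $\sigma'=\sigma\oplus e_i$. If $z$ decodes $(\sigma,i)$ and $z'$ decodes $(\sigma',i)$, then their main parts have different images under $\rho$, since $\cJ_0$ and $\cJ_1$ have no common solution. By Lemma~\ref{lem:round}(ii), $\distH(z,z')\ge k/20$. A union bound, valid under every coupling, gives
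\[
W(\cI_\sigma,\cI_{\sigma'})\ge\frac k{20}\bigl(1-\delta(\sigma,i)-\delta(\sigma',i)\bigr).
\]
By \eqref{eq:quarter}, the mean of the right side over uniform $\sigma$ and $i$ is at least $k/40$.

Finally, $\cI_\sigma$ and $\cI_{\sigma'}$ become equal when one constraint is deleted from the $i$th switch of each. Lemma~\ref{lem:swap} therefore applies to the $k$-dimensional cube with $d=k$ and $M=Dk$, and gives
\[
\max_\sigma\ASens(\cA,\cI_\sigma)\ge\frac{k}{2Dk}\cdot\frac k{40}=\frac k{80D}\ge\frac n{160D^2}.\qedhere
\]
\end{proof}

\section{Conclusions and Open Problems}

Both stability dichotomies for Boolean CSPs can be proved without locally testable codes, sensitivity-preserving reductions or low-diameter decompositions. The proofs suggest concrete approaches to two questions posed in~\cite{WY26}.

\begin{itemize}
\item Can the factor $\log n$ be removed for bijunctive languages? Here it comes only from the telescoping sum in Lemma~\ref{lem:2sat}. That bound holds for all chains, while Lemma~\ref{lem:recourse} needs it only for random ones.
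\item What happens over larger domains? Lemmas~\ref{lem:swap} and~\ref{lem:recourse} do not use that the domain is Boolean. Does every bounded-width language over a finite domain have a rule with recourse $O(\log n)$?
\end{itemize}

\begin{thebibliography}{DELLM22}

\bibitem[ABN23]{ABN23}
A.~Anshu, N.~P. Breuckmann, and C.~Nirkhe.
NLTS Hamiltonians from good quantum codes.
In \emph{STOC}, 2023. arXiv:2206.13228.

\bibitem[BCRV04]{BCRV04}
E.~B\"ohler, N.~Creignou, S.~Reith, and H.~Vollmer.
Playing with Boolean blocks, part II: Constraint satisfaction problems.
\emph{SIGACT News}, 35(1), 2004.

\bibitem[BK14]{BK14}
L.~Barto and M.~Kozik.
Constraint satisfaction problems solvable by local consistency methods.
\emph{J. ACM}, 61(1), 2014.

\bibitem[Coh97]{Coh97}
E.~Cohen.
Size-estimation framework with applications to transitive closure and reachability.
\emph{J. Comput. Syst. Sci.}, 55(3), 1997.

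\bibitem[DELLM22]{DELLM22}
I.~Dinur, S.~Evra, R.~Livne, A.~Lubotzky, and S.~Mozes.
Locally testable codes with constant rate, distance, and locality.
In \emph{STOC}, 2022.

\bibitem[EIS76]{EIS76}
S.~Even, A.~Itai, and A.~Shamir.
On the complexity of timetable and multicommodity flow problems.
\emph{SIAM J. Comput.}, 5(4), 1976.

\bibitem[FV98]{FV98}
T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction: A study through Datalog and group theory.
\emph{SIAM J. Comput.}, 28(1), 1998.

\bibitem[FY24]{FY24}
N.~Fleming and Y.~Yoshida.
Sensitivity lower bounds for approximation algorithms.
arXiv:2411.02744, 2024.

\bibitem[Gal62]{Gal62}
R.~G. Gallager.
Low-density parity-check codes.
\emph{IRE Trans. Inform. Theory}, 8(1), 1962.

\bibitem[Gam21]{Gam21}
D.~Gamarnik.
The overlap gap property: A topological barrier to optimizing over random structures.
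\emph{Proc. Natl. Acad. Sci. USA}, 118(41), 2021.

\bibitem[JCG97]{JCG97}
P.~Jeavons, D.~Cohen, and M.~Gyssens.
Closure properties of constraints.
\emph{J. ACM}, 44(4), 1997.

\bibitem[LLT07]{LLT07}
B.~Larose, C.~Loten, and C.~Tardif.
A characterisation of first-order constraint satisfaction problems.
\emph{Log. Methods Comput. Sci.}, 3(4), 2007.

\bibitem[MPX13]{MPX13}
G.~L. Miller, R.~Peng, and S.~C. Xu.
Parallel graph decompositions using random shifts.
In \emph{SPAA}, 2013.

\bibitem[Pos41]{Pos41}
E.~L. Post.
\emph{The Two-Valued Iterative Systems of Mathematical Logic}.
Princeton University Press, 1941.

\bibitem[Sch78]{Sch78}
T.~J. Schaefer.
The complexity of satisfiability problems.
In \emph{STOC}, 1978.

\bibitem[VY23]{VY23}
N.~Varma and Y.~Yoshida.
Average sensitivity of graph algorithms.
\emph{SIAM J. Comput.}, 52(4), 2023.

\bibitem[WY26]{WY26}
C.~Wang and Y.~Yoshida.
Stability dichotomies for Boolean constraint satisfaction problems.
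arXiv:2609.32357, 2026.

\bibitem[YZ26]{YZ26}
Y.~Yoshida and Z.~Zhang.
Sensitivity lower bounds via locally testable codes.
arXiv:2606.31657, 2026.

\end{thebibliography}

\end{document}
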